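\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cog}{Cog}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Cat}{\mathscr{C}}
\newcommand{\covers}{\mathcal{T}}
\newcommand{\BUN}{\mathsf{BUN}}
\newcommand{\Gpd}{\mathsf{Gpd}}
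\newcommand{\St}{\mathsf{St}}
\newcommand{\cY}{\mathcal{Y}}

\title{A Hilsum--Skandalis Theorem\\ for Higher Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that right principal bibundles between higher groupoids, in an arbitrary category with a singleton pretopology, are the morphisms of a quasi-category. Composites and all their coherences are given by one explicit finite limit. This quasi-category is the localisation of the category of higher groupoids at the acyclic fibrations.

Under a descent assumption which holds for manifolds, topological spaces and affine schemes, the bibundles of $n$-groupoids form an $(n+1)$-category for every finite $n$. It is equivalent to the higher category of stacks presented by $n$-groupoids, and its invertible morphisms are exactly the two-sided principal bibundles.
\end{abstract}

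\tableofcontents
\setcounter{chapter}{-1}

\chapter{Introduction}

This paper has two aims. The first is to compose bibundles between higher groupoids, in every dimension and with all coherences. The second is to identify the resulting higher category. Together they extend the Hilsum--Skandalis description of morphisms of stacks from groupoids to higher groupoids.

\section{Bibundles of groupoids}

A generalised morphism between Lie groupoids $X$ and $Y$ can be described as
\begin{enumerate}
\item a right principal $X$-$Y$ bibundle;
\item a fraction $X\leftarrow Z\to Y$ whose left leg is a weak equivalence;
\item a morphism between the associated stacks.
\end{enumerate}
The three descriptions give equivalent 2-categories, and the invertible morphisms are the two-sided principal bibundles; see \cite{Pronk,MoMr} and \cite[Chapter 1]{Li}. Meyer and Zhu \cite{MZ} developed the theory of bibundles in categories with a pretopology. The first description is the most concrete, since it leaves both groupoids as they are.

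\section{Bibundles of higher groupoids}

The second and third descriptions have been extended to higher groupoids. Fractions were studied by Zhu \cite{Zhu}, Behrend and Getzler \cite{BG}, and Rogers and Zhu \cite{RZ}. They were compared with higher stacks by Pridham \cite{Pridham} and Nuiten \cite{Nuiten}. They remain the usual morphisms in applications; see, for instance, \cite{AKR}.

Li \cite{Li} extended the first description. He defined a right principal bibundle between $n$-groupoids as a simplicial object over $\Delta^1$ satisfying certain Kan conditions. For $n=2$, and for suitable pretopologies, he constructed a composite and proved that it is unital and associative up to equivalence. His construction proceeds one dimension at a time. It gives neither a composite for $n>2$ nor the coherences of a 3-category for $n=2$.

Blohmann, Krishna and Zhu \cite{BKZ} have announced an $(\infty,1)$-category of higher groupoids in what they call good geometric categories, whose higher morphisms are fibrations over the higher simplices. We use this idea as our definition. We know their work only from a conference abstract, which does not give its hypotheses or proofs. For sets, the corresponding object is the classifying quasi-category for left fibrations; see Cisinski \cite{Cisinski}. Its usual treatment relies on minimal fibrations or on infinite colimits, and neither is available for manifolds.

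\section{The higher category of bibundles}

Let $(\Cat,\covers)$ be a category with a singleton pretopology, and let $\Gpd_n$ be the category of $n$-groupoids in it. In Definition~\ref{def:BUN} we introduce a simplicial set $\BUN_n$. Its vertices are the $n$-groupoids and its edges are Li's right principal bibundles. Its $k$-simplices are simplicial objects over $\Delta^k$ which satisfy the same Kan conditions.

\begin{maintheorem}
Let $(\Cat,\covers)$ be any category with a singleton pretopology.
\begin{enumerate}
\item $\BUN_\infty$ is a quasi-category. Each inner horn has a canonical filler, given by finite limits \textup{(Theorem~\ref{thm:compose})}.
\item If $n$ is finite and Assumption~\ref{ass} holds, then $\BUN_n$ is an $(n+1)$-category \textup{(Theorem~\ref{thm:finite})}.
\item For $0\le n\le\infty$, the cograph construction exhibits $\BUN_n$ as the $\infty$-categorical localisation of $\Gpd_n$ at the acyclic fibrations \textup{(Theorem~\ref{thm:loc})}.
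\item If Assumption~\ref{ass} holds, then a bibundle is invertible in $\BUN_n$ if and only if it is two-sided principal \textup{(Theorem~\ref{thm:morita})}.
\item If $n$ is finite and $\covers$ is subcanonical, then $\BUN_n$ is equivalent to the full subcategory of higher stacks on $(\Cat,\covers)$ that are presented by $n$-groupoids \textup{(Theorem~\ref{thm:stacks})}.
\end{enumerate}
\end{maintheorem}

Statements (i) and (iii) use only the three axioms of a pretopology. No other limits and no colimits are needed, so they apply to Fr\'echet manifolds as well as to schemes. Assumption~\ref{ass} is a descent condition which provides quotients; these are needed already for $n=1$. It holds for manifolds with surjective submersions, so all five statements apply to higher Lie groupoids. For $n=2$ we obtain a 3-category of the kind anticipated in \cite[Section 7.1]{Li}.

The composite is easy to write down. Let $\Gamma$ be an $X$-$Y$ bibundle and $\Xi$ a $Y$-$Z$ bibundle, both right principal. The space of simplices of the composite with $a+1$ vertices in $X$ and $c+1$ vertices in $Z$ is
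\begin{equation}\label{eq:tensor}
\Hom\bigl(\Delta^a\star(\Delta^a\times\Delta^c),\Gamma\bigr)
\times_{\Hom(\Delta^a\times\Delta^c,Y)}
\Hom\bigl((\Delta^a\times\Delta^c)\star\Delta^c,\Xi\bigr).
\end{equation}
For finite $n$, this is followed by a truncation.

\section{Structure of the paper}

Chapter 1 sets up families of higher groupoids over a simplex and a method for constructing collapsible extensions.

Chapter 2 constructs the fillers which generalise \eqref{eq:tensor}.

Chapter 3 treats $n$-groupoids for finite $n$.

Chapter 4 compares bibundles with fractions and determines the invertible bibundles.

Chapter 5 compares bibundles with morphisms of stacks.

\section{Categorical conventions}

A \emph{pretopology} $\covers$ on $\Cat$ is a class of morphisms, called \emph{covers}, which contains the isomorphisms and is closed under composition, and such that pullbacks of covers exist and are covers. We choose a universe in which $\Cat$ is small, and form limits in presheaves on $\Cat$. A morphism of presheaves is a \emph{cover} if its pullback to every object of $\Cat$ is a cover in $\Cat$. Such morphisms are stable under composition and pullback. If the target of a cover is representable, then so is its source.

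A simplicial set is \emph{finite} if it has finitely many non-degenerate simplices. As in \cite{Li}, an \emph{$n$-category} is a quasi-category whose inner horns of dimension greater than $n$ have unique fillers. An equivalence between simplicial sets that need not be quasi-categories means a categorical equivalence \cite{Lurie}.

\chapter{Families of Higher Groupoids}

In this chapter, we define the simplicial set $\BUN_n$. We begin with the combinatorial tool on which the proofs rest.

\section{Collapsible extensions}

An inclusion $A\subset B$ of finite simplicial sets is a \emph{collapsible extension} if $B$ is obtained from $A$ by filling finitely many horns, one after another. We call the non-degenerate simplices in the nerve $NP$ of a poset \emph{chains}, and view them as non-empty subsets of $P$. The \emph{horn of a chain $c$ at} $v\in c$ is the union of the proper faces of $c$ that contain $v$.

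\begin{lemma}\label{lem:match}
Let $P$ be a finite poset and $A\subset B\subset NP$ simplicial subsets. Call a chain new if it lies in $B$ but not in $A$. Suppose that each new chain $c$ is assigned an element $v(c)\in P$ such that $c\cup\{v(c)\}$ and $c\setminus\{v(c)\}$ are both new chains. Assume one of the following:
\begin{enumerate}
\item $v$ is constant;
\item there is a subset $S\subset P$, meeting every new chain and containing no $v(c)$, such that $v(c)$ depends only on the first element of $c\cap S$;
\item the same holds with the last element in place of the first.
\end{enumerate}
Then $A\subset B$ is a collapsible extension. The horns filled are the horns at $v(c)$ of the new chains $c$ containing $v(c)$.
\end{lemma}

\begin{proof}
Adding or removing $v(c)$ does not change the value of $v$, so the new chains fall into pairs. In case (ii), extend the order of $P$ to a total order, and let $h(c)$ be the position of the first element of $c\cap S$. In case (iii) use the reverse order, and in case (i) put $h=0$. Take the new chains $c$ with $v(c)\in c$ in order of increasing dimension and, in each dimension, of decreasing $h$. At each step add $c$ and $c\setminus\{v(c)\}$.

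We must show that every other face $c'=c\setminus\{x\}$ is already present. We may assume that $c'$ is new. If $v(c')\in c'$, then $c'$ was added in a lower dimension. Otherwise $v(c')\ne v(c)$, which forces $h(c')>h(c)$. Then $c'$ was added together with $c'\cup\{v(c')\}$, which precedes $c$.
\end{proof}

\begin{remark}
This is a special case of an acyclic matching in discrete Morse theory \cite{Forman}. Its first application is the classical decomposition of a prism.
\end{remark}

\begin{lemma}\label{lem:prism}
The inclusion $\Lambda^a_j\times\Delta^c\cup\Delta^a\times\partial\Delta^c\subset\Delta^a\times\Delta^c$ is a collapsible extension by horns of dimension greater than $c$. Each is a horn at a vertex $(j,y)$, which is followed by $(j+1,y)$ if $j<a$, and preceded by $(a-1,y)$ if $j=a$. Consequently, the pushout product of a collapsible extension with an inclusion of finite simplicial sets is a collapsible extension.
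\end{lemma}

\begin{proof}
A chain is new if its first coordinates include $[a]\setminus\{j\}$ and its second coordinates exhaust $[c]$. For $j<a$, apply Lemma~\ref{lem:match}(ii) with $S=\{j+1\}\times[c]$, assigning $(j,y)$ to $(j+1,y)$. For $j=a$, apply Lemma~\ref{lem:match}(iii) with $S=\{a-1\}\times[c]$, assigning $(a,y)$ to $(a-1,y)$. The last statement follows by attaching one horn and one simplex at a time.
\end{proof}

\section{Coloured Kan conditions}

Let $K$ be a simplicial set. A \emph{diagram over $K$} is a contravariant functor $\sigma\mapsto\Gamma_\sigma$ from the category of simplices of $K$ to presheaves on $\Cat$. For a simplicial set $A$ over $K$, let $\Hom(A,\Gamma)$ be the limit of $\Gamma$ over the simplices of $A$. For $A\to B$ and $\Gamma'\to\Gamma$, put
\[
\Hom(A\to B,\Gamma'\to\Gamma)=\Hom(A,\Gamma')\times_{\Hom(A,\Gamma)}\Hom(B,\Gamma).
\]
When $\sigma\colon\Delta^m\to K$ is given, we regard simplicial subsets of $\Delta^m$ as lying over $K$ through $\sigma$. For $K\subset\Delta^k$, a simplex is a monotone map $\sigma\colon[m]\to[k]$, and $\sigma(p)$ is the \emph{colour} of the vertex $p$.

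\begin{definition}
Let $\sigma$ be an $m$-simplex of $K$, with $m\ge1$. The horn $\Lambda^m_j$ over $\sigma$ is \emph{admissible} if $j<m$ or if $\sigma$ lies in the image of $s_{m-1}$. For $K\subset\Delta^k$, the second condition says that the last two vertices have the same colour.

A \emph{family of level $n$} over $K$, for $0\le n\le\infty$, is a diagram with values in $\Cat$ such that the horn map
\[
\Gamma_\sigma\to\Hom(\Lambda^m_j,\Gamma)
\]
of every admissible horn is a cover, and is an isomorphism if $m>n$. Its restrictions to the vertices of $K$ are its \emph{fibres}.
\end{definition}

A collapsible extension over $K$ is \emph{admissible} if all its horns are. If $A\subset B$ is admissible and $\Gamma$ is a family of level $n$, then $\Hom(B,\Gamma)\to\Hom(A,\Gamma)$ is a composite of pullbacks of horn maps. Hence it is a cover, and an isomorphism if all the horns have dimension greater than $n$.

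\begin{lemma}\label{lem:rep}
Let $\Gamma$ be a diagram whose values on vertices are representable and whose admissible horn maps are covers. Then every $\Gamma_\sigma$ and every admissible horn space is representable, and the face maps $d_p$ with $p>0$ are covers.
\end{lemma}

\begin{proof}
For $p>0$, the inclusion of the $p$-th face in $\Delta^m$ is admissible, by Lemma~\ref{lem:match} with $v=0$. So $d_p$ is a cover, and $\Gamma_\sigma$ is representable by induction. Given $\Lambda^m_j$, put $p=j+1$ if $j<m$ and $p=m-1$ if $j=m$. Lemma~\ref{lem:match} with $v=j$ builds $\Lambda^m_j$ from the $p$-th face by horns of dimension less than $m$. They are admissible if $\Lambda^m_j$ is.
\end{proof}

\begin{example}
A family of level $n$ over a point is an $n$-groupoid. A family of level $n$ over $\Delta^1$, with fibres $X$ and $Y$, is a \emph{right principal bibundle} from $X$ to $Y$. It is \emph{two-sided principal} if the same conditions hold for the non-admissible horns too. When $\Cat$ is extensive, these are the definitions of \cite[Section 4.6]{Li}. Keeping the colours apart makes coproducts unnecessary.
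\end{example}

\section{Acyclic fibrations}

We fix the level $n$.

\begin{definition}
A morphism of diagrams $\Gamma'\to\Gamma$ is an \emph{acyclic fibration} if, for each $m$-simplex $\sigma$, the matching map
\[
\Gamma'_\sigma\to\Hom(\partial\Delta^m\to\Delta^m,\Gamma'\to\Gamma)
\]
is a cover, and is an isomorphism if $m\ge n$.
\end{definition}

For $n$-groupoids these are the hypercovers of \cite{Zhu}. Acyclic fibrations are stable under composition and pullback. For a simplicial presheaf $Y$, write $(Y^A)_m=\Hom(\Delta^m\times A,Y)$.

\begin{lemma}\label{lem:acyc}
\begin{enumerate}
\item If $\Gamma'\to\Gamma$ is an acyclic fibration and $\Gamma$ is a family of level $n$, then so is $\Gamma'$.
\item If $Y'\to Y$ is an acyclic fibration and $A\subset B$ are finite, then $Y'^B\to Y'^A\times_{Y^A}Y^B$ is an acyclic fibration.
\item If $Y$ is an $n$-groupoid and $A\subset B$ is a collapsible extension, then $Y^B\to Y^A$ is an acyclic fibration.
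\end{enumerate}
\end{lemma}

\begin{proof}
For finite $A\subset B$, the map $\Hom(B,\Gamma')\to\Hom(A\to B,\Gamma'\to\Gamma)$ is a composite of pullbacks of matching maps, one for each non-degenerate simplex of $B$ outside $A$. For (i), apply this to $\emptyset\subset\Delta^m$ and to $\Lambda^m_j\subset\Delta^m$. For (ii), apply it to $\partial\Delta^m\times B\cup\Delta^m\times A\subset\Delta^m\times B$, where the new simplices have dimension at least $m$. For (iii), apply Lemma~\ref{lem:prism} to the same inclusion.
\end{proof}

\section{The simplicial set of bibundles}

Choose a limit for each finite diagram in $\Cat$ that has one. A family of level $n$ is \emph{normalised} if, for $m>n$, each $\Gamma_\sigma$ with its face maps is the chosen limit over the faces of $\Lambda^m_0$. Every family is isomorphic to a unique normalised one by a unique isomorphism that is the identity in dimensions at most $n$. Normalisation commutes with restriction, and we apply it without further mention.

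\begin{definition}\label{def:BUN}
The $k$-simplices of $\BUN_n$ are the normalised families of level $n$ over $\Delta^k$. The simplicial operators act by restriction.
\end{definition}

Thus a map $K\to\BUN_n$ is a normalised family of level $n$ over $K$. The degenerate edge at $X$ is the total d\'ecalage of $X$, which is the unit bibundle of \cite{Li}.

\chapter{Composition of Bibundles}

In this chapter, we fill inner horns. No assumption on $(\Cat,\covers)$ is made.

\begin{theorem}\label{thm:compose}
Let $0<i<k$. Every family $\Gamma$ of level $n$ over $\Lambda^k_i$ extends canonically to a family $\widetilde\Gamma$ of level $kn$ over $\Delta^k$. In particular, $\BUN_\infty$ is a quasi-category.
\end{theorem}

\section{The construction}

Let $\sigma\colon[m]\to[k]$ be a simplex. Put
\[
D_l=\sigma^{-1}(l),\qquad D=[m]\setminus D_i,\qquad M=\prod_{l\ne i}D_l,
\]
and give $M$ the product order. We call the elements of $M$ \emph{midpoints}. Observe that $M$ is empty exactly when $\sigma$ lies in $\Lambda^k_i$.

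Let $P(\sigma)$ be the poset obtained from $[m]$ by inserting $M$ after all vertices of colour at most $i$ and before all other vertices. Give the midpoints the colour $i$. Define
\[
Q(\sigma)=NP(\sigma)\times_{\Delta^k}\Lambda^k_i,\qquad
\widetilde\Gamma_\sigma=\Hom(Q(\sigma),\Gamma).
\]
The poset $P(\sigma)$ is functorial in $\sigma$, so $\widetilde\Gamma$ is a diagram over $\Delta^k$. If $\sigma$ lies in $\Lambda^k_i$, then $Q(\sigma)=\Delta^m$ and $\widetilde\Gamma_\sigma=\Gamma_\sigma$.

\begin{example}
For $k=2$, the restriction of $\widetilde\Gamma$ to the edge $\{0,2\}$ is \eqref{eq:tensor}. Its space of edges from $X$ to $Z$ is $\Gamma_{0,0}\times_{Y_0}\Xi_{0,0}$, in the notation of \cite{Li}. The midpoints are modelled on the auxiliary vertices $p/q$ in the pictures of \cite[Chapter 7]{Li}. There one chooses a triangulation and takes quotients. Here we use the whole join and take no quotient.
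\end{example}

\section{Proof of the theorem}

We write a chain of $P(\sigma)$ as $(\delta,\beta,t)$, where $\delta\subset D$, $\beta\subset D_i$ and $t\subset M$; some of these parts may be empty. It lies in $Q(\sigma)$ if and only if $\delta$ \emph{misses a colour}, that is, $\delta\cap D_l=\emptyset$ for some $l\ne i$. Its \emph{support} is the subset of $[m]$ consisting of $\delta$, $\beta$ and all coordinates of the elements of $t$.

If $\tau$ is a face of $\sigma$, then $Q(\tau)\subset Q(\sigma)$ consists of the chains supported in $\tau$. Each chain therefore belongs to a smallest $Q(\tau)$, and
\[
\Hom(\Lambda^m_j,\widetilde\Gamma)=\Hom(Q_j,\Gamma),
\]
where $Q_j\subset Q(\sigma)$ consists of the chains whose support does not contain $[m]\setminus\{j\}$.

\begin{proposition}\label{prop:key}
If $\Lambda^m_j$ is admissible over $\sigma$, then $Q_j\subset Q(\sigma)$ is an admissible collapsible extension.
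\end{proposition}

We may assume that $M\ne\emptyset$. Then $\sigma(0)=0$ and $\sigma(m)=k$. Call the chains of $Q(\sigma)$ outside $Q_j$ new. If $j\in D$, then the new chains are the $(\delta,D_i,t)$ such that $\delta$ misses a colour and the support of $t$ contains
\[
R_\delta=D\setminus(\delta\cup\{j\}).
\]
The new chains with a given $\delta$ form the \emph{block} of $\delta$. A face of such a chain lies in $Q_j$ or in the block of a subset of $\delta$. We first show how to attach a single block.

\begin{lemma}\label{lem:block}
Let $j\in D$, and let $\delta$ miss a colour. Suppose that $R_\delta$ meets some $D_l$ in a non-empty proper subset. Once $Q_j$ and the blocks of all proper subsets of $\delta$ are present, the block of $\delta$ can be attached by admissible horns.
\end{lemma}

\begin{proof}
For $l\ne i$, let $A_l\subset ND_l$ consist of the chains that do not contain $R_\delta\cap D_l$. Let $A\subset NM$ consist of the chains whose support does not contain $R_\delta$. Then $A\subset NM$ is the pushout product of the inclusions $A_l\subset ND_l$. For the colour $l$ in the hypothesis, $A_l\subset ND_l$ is a collapsible extension, by Lemma~\ref{lem:match} with a constant $v\in D_l\setminus R_\delta$. So $A\subset NM$ is a collapsible extension by Lemma~\ref{lem:prism}.

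Whenever this extension fills the horn of $t$ at $v$, fill the horn of $(\delta,D_i,t)$ at $v$. The faces obtained by deleting an element of $\delta$ or of $D_i$ are present by assumption. The chain $t$ has at least two elements. Hence, if $v$ is the last vertex of $(\delta,D_i,t)$, its predecessor is also a midpoint, and the horn is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $l=\sigma(j)$. Every element of $[m]$ is comparable with all elements of $P(\sigma)$. We distinguish three cases.

\emph{Case 1: $l=i$.} Apply Lemma~\ref{lem:match} with $v=j$. The support of a new chain contains $m$, so the chain contains $m$ or a midpoint. Both come after $j$, so the horns are admissible.

\emph{Case 2: $l\ne i$ and $D_l$ has at least two elements.} First take the $\delta$ that do not contain $D_l\setminus\{j\}$. This condition passes to subsets, and it implies that $R_\delta\cap D_l$ is non-empty and proper. Attach these blocks by Lemma~\ref{lem:block}, in order of increasing size.

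In the remaining new chains, $\delta$ contains $D_l\setminus\{j\}$. Adding or removing $j$ does not change the colours met by $\delta$, so Lemma~\ref{lem:match} applies with $v=j$. If $j$ is the last vertex of such a chain, its predecessor lies in $D_l$. Thus the horns are admissible.

\emph{Case 3: $l\ne i$ and $D_l=\{j\}$.} Admissibility forces $j<m$, and hence $l<k$. We proceed in four steps. After each step, the collection of all $\delta$ treated so far is closed under taking subsets, so we have a simplicial subset of $Q(\sigma)$.

First, take the $\delta$ with no element greater than $j$. Then $m\in R_\delta$, so $t$ is not empty. Apply Lemma~\ref{lem:match}(ii) with $S=M$, letting $v\in D_0$ be the coordinate of colour $0$ of the first element of $t$. Adding $v$ to $\delta$ or removing it does not change the support. Moreover $v\le j$, so $\delta$ stays in the class considered, and it still misses the colour $k$. The horns are admissible because $v$ precedes $t$.

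Second, take the $\delta$ that have an element greater than $j$ and for which $\delta\cup\{j\}$ misses a colour. Apply Lemma~\ref{lem:match} with $v=j$. This vertex is never the last one.

The remaining $\delta$ miss the colour $l$ and no other, so $R_\delta$ contains no whole $D_{l'}$ with $l'\ne i$. In the third step, attach those with $R_\delta\ne\emptyset$ by Lemma~\ref{lem:block}, in order of increasing size.

Finally, let $\delta=D\setminus\{j\}$. Now $t$ is arbitrary, and may be empty. Apply Lemma~\ref{lem:match} with $v$ the least element of $M$. It precedes $m\in\delta$, so the horns are admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compose}]
By Proposition~\ref{prop:key}, the admissible horn maps of $\widetilde\Gamma$ are covers. By Lemma~\ref{lem:rep}, $\widetilde\Gamma$ takes values in $\Cat$. A vertex of $P(\sigma)$ has a support of at most $k$ elements, and a new chain has a support of at least $m$ elements. So each new chain has at least $m/k$ vertices. The dimension of a horn is the number of vertices of its missing face. If $m>kn$, all horns used therefore have dimension greater than $n$, and the horn map of $\widetilde\Gamma$ is an isomorphism.
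\end{proof}

\chapter{Bibundles of $n$-Groupoids}

The filler of the previous chapter raises the level. In this chapter, we bring the level back down by taking quotients.

\section{Statement of the result}

\begin{assumption}\label{ass}
The pretopology is subcanonical and has the following properties.
\begin{enumerate}
\item A morphism from a sheaf to an object of $\Cat$ is a cover if its pullback along some cover is a cover.
\item If $f,g,h$ are morphisms in $\Cat$ and $gf$ and $fh$ are covers, then $g$ is a cover.
\end{enumerate}
\end{assumption}

A morphism of sheaves $F\to U$ with $U\in\Cat$ is an epimorphism exactly when some cover of $U$ lifts to $F$. So in (i) we may pull back along any epimorphism of sheaves. Likewise, (ii) says that $g$ is a cover if $gf$ is a cover and $f$ is an epimorphism of sheaves.

\begin{example}
For manifolds with surjective submersions, Hausdorff or not, (i) follows by gluing over an open cover of the base and (ii) follows from the chain rule. The same holds for Banach manifolds and complex manifolds. Other examples are sets with surjections, topological spaces with open surjections, and affine schemes with smooth surjections. Conditions of this kind are used for $n=1$ in \cite{MZ}.
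\end{example}

\begin{theorem}\label{thm:finite}
If $n$ is finite and Assumption~\ref{ass} holds, then $\BUN_n$ is an $(n+1)$-category.
\end{theorem}

We first study the quotient for sets, then for sheaves, and finally show that it is representable.

\section{Families of sets}

Let $\Gamma$ be a family over $\Delta^k$ in the category of sets with surjections. For a finite $A$ over $\Delta^k$, let $\Map(A)$ be the simplicial set $[p]\mapsto\Hom(A\times\Delta^p,\Gamma)$. By Lemma~\ref{lem:prism}, an inclusion $A\subset B$ induces a Kan fibration $\Map(B)\to\Map(A)$, which is a trivial fibration for an admissible horn. Two elements of $\Gamma_\sigma$ are \emph{homotopic} if they lie in the same component of a fibre of
\[
\mu_\sigma\colon\Map(\Delta^m)\to\Map(\partial\Delta^m).
\]

\begin{lemma}\label{lem:rigid}
In a family of sets of level $r$, homotopic simplices of dimension $m\ge r$ are equal.
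\end{lemma}

\begin{proof}
A homotopy agrees with the constant one on $\partial\Delta^m\times\Delta^1\cup\Delta^m\times\{0\}$. By Lemma~\ref{lem:prism}, the extension to $\Delta^m\times\Delta^1$ is unique.
\end{proof}

Identify two elements of $\Gamma_\sigma$ if their corresponding faces of dimension less than $r$ are equal and those of dimension $r$ are homotopic. This is compatible with faces and degeneracies. Denote the quotient by $\Upsilon$. It is Duskin's truncation; compare \cite{Henriques,Wolfson}.

\begin{lemma}\label{lem:sets}
Let $r\ge0$ be finite. Suppose that $\Gamma$ has level $r+1$ and that its fibres are $r$-groupoids.
\begin{enumerate}
\item $\Upsilon$ is a family of level $r$.
\item $\Gamma\to\Upsilon$ is bijective in dimensions less than $r$, and over every simplicial subset of $\Delta^k$ on which $\Gamma$ has level $r$.
\item For $\sigma$ of dimension $r$, the map
\[
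\Gamma_\sigma\times_{\Hom(\Lambda^{r+1}_0,\Gamma)}\Gamma_{s_0\sigma}\to\Gamma_\sigma\times_{\Upsilon_\sigma}\Gamma_\sigma,
\qquad(x,z)\mapsto(x,d_0z),
\]
is a bijection. Here $x$ is sent to the horn of $s_0x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibres of $\mu_\sigma$ are $(r-m)$-truncated, which means contractible when $m\ge r+2$. For $m=0$ this holds because an $r$-groupoid is $r$-truncated. For $m>0$, consider
\[
\Map(\Delta^m)\to\Map(\partial\Delta^m)\to\Map(\Lambda^m_0).
\]
The composite is a trivial fibration and the second map is a pullback of $\mu_{d_0\sigma}$. So the fibres of $\mu_\sigma$ are path spaces of fibres of $\mu_{d_0\sigma}$, and the claim follows by induction.

Next, $\Gamma\to\Upsilon$ has the right lifting property for all boundary inclusions. For $m\le r$ this is immediate. For $m=r+1$, choose a representative of the given simplex of $\Upsilon$. Its faces are homotopic to the prescribed ones. These homotopies glue to a path in $\Map(\partial\Delta^m)$, which we lift along $\mu_\sigma$. For $m\ge r+2$ every boundary has a filler. In the last two cases the filler has the required image, because a simplex of $\Upsilon$ is determined by its $r$-dimensional faces.

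Hence horns and their fillers lift from $\Upsilon$ to $\Gamma$, and admissible horns in $\Upsilon$ have fillers. Two fillers in $\Gamma$ of the same admissible horn are joined by a homotopy fixing the horn, so their remaining faces are homotopic. This gives uniqueness in $\Upsilon$ for $m=r+1$. For $m\ge r+2$, the horn contains all $r$-dimensional faces. This proves (i). Statement (ii) follows from Lemma~\ref{lem:rigid}, since simplices in a family of level $r$ are determined by their $r$-skeleta.

In (iii), the simplices $z$ and $s_0x$ have the same image in $\Upsilon$ by (i), so the map is well defined. If $x'$ is homotopic to $x$, replace the $0$-th face in the boundary of $s_0x$ by $x'$. The lifting property gives a filler $z$, so the map is surjective. Two choices of $z$ have the same boundary, so they are homotopic by the first paragraph. They are equal by Lemma~\ref{lem:rigid}, as $\Gamma$ has level $r+1$.
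\end{proof}

\begin{remark}\label{rem:Deligne}
Diagrams of sheaves in which prescribed horn maps are epimorphisms or isomorphisms are the models of a coherent theory. By Deligne's theorem, the classifying topos of such a theory has enough points \cite[Sections IX.11 and X.7]{MM}. Consider a morphism built from such a diagram by finite limits, images and quotients by equivalence relations. If it is surjective, or injective, for all models in sets, then it is an epimorphism, or a monomorphism, for all models in sheaves. In particular, the construction of $\Upsilon$ and Lemma~\ref{lem:sets} carry over to sheaves, with epimorphisms as covers. The homotopy relation is then the image of the sheaf of homotopies.
\end{remark}

\section{Representability of the quotient}

For $m\ge1$, let $\Theta\subset\Delta^{m+1}$ be the union of the faces $d_1,\dots,d_m$. Adding the last or the first face gives
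\begin{equation}\label{eq:two}
\Lambda^{m+1}_0=\Theta\cup_{\Lambda^m_0}\Delta^m,\qquad
\Lambda^{m+1}_{m+1}=\Theta\cup_{\Lambda^m_m}\Delta^m.
\end{equation}
This way of comparing two horns is taken from \cite[Section 3.3]{Li}.

\begin{proposition}\label{prop:trunc}
Let Assumption~\ref{ass} hold. Let $\Gamma$ be a family of level $r+1$ over $\Delta^k$ whose fibres are $r$-groupoids. Then the quotient sheaves $\Upsilon_\sigma$ form a family of level $r$ in $(\Cat,\covers)$.
\end{proposition}

\begin{proof}
Over the vertices of $\Delta^k$, and in dimensions less than $r$, we have $\Upsilon=\Gamma$. In dimensions greater than $r$, the admissible horn maps are isomorphisms. By Lemma~\ref{lem:rep}, it remains to treat the horns of dimension $r$, where $r\ge1$. Their horn spaces $H_{\sigma,j}$ are the same for $\Gamma$ and $\Upsilon$, so the admissible ones lie in $\Cat$.

We use induction on the number of vertices of $\sigma$ with colour less than $\sigma(r)$. If there are none, then $\sigma$ lies over a vertex and there is nothing to prove. Otherwise put $\rho=s_r\sigma$ and $\sigma'=d_0\rho$. Then $\sigma'$ has fewer such vertices, and the last horns of $\rho$ and $\sigma'$ are admissible. By \eqref{eq:two} and the unique Kan conditions,
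\[
\Hom(\Theta,\Upsilon)\times_{H_{\sigma,0}}\Upsilon_\sigma\;\cong\;\Upsilon_\rho\;\cong\;
\Hom(\Theta,\Upsilon)\times_{H_{\sigma',r}}\Upsilon_{\sigma'}
\]
over $\Hom(\Theta,\Upsilon)$. By induction, the right-hand side is a cover of $\Hom(\Theta,\Upsilon)$. The map $\Hom(\Theta,\Upsilon)\to H_{\sigma,0}$ is an epimorphism, because the epimorphism $\Upsilon_\sigma\to H_{\sigma,0}$ factors through it by means of $s_r$. Assumption~\ref{ass}(i) shows that $\Upsilon_\sigma\to H_{\sigma,0}$ is a cover. In particular, $\Upsilon_\sigma$ lies in $\Cat$.

By Lemma~\ref{lem:sets}(iii), the pullback of the epimorphism $\Gamma_\sigma\to\Upsilon_\sigma$ along itself is a pullback of a horn map of $\Gamma$. So $\Gamma_\sigma\to\Upsilon_\sigma$ is a cover. For every admissible $j$, the composite $\Gamma_\sigma\to\Upsilon_\sigma\to H_{\sigma,j}$ is a cover. Hence so is $\Upsilon_\sigma\to H_{\sigma,j}$, by Assumption~\ref{ass}(ii).
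\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take a family of level $n$ over an inner horn $\Lambda^k_i$. Extend it by Theorem~\ref{thm:compose}, and apply Proposition~\ref{prop:trunc} repeatedly until the level is $n$. By Lemma~\ref{lem:sets}(ii), nothing changes over $\Lambda^k_i$. So the horn has a filler.

Now let $k\ge n+2$ and let $\Gamma$ be any filler. All simplices of dimension at most $n$ lie in $\Lambda^k_i$. Thus the sheaf $\Hom(\sk_n\Delta^m,\Gamma)$ depends only on the given horn, and $\Gamma_\sigma$ is a subsheaf of it. We show that this subsheaf also depends only on the horn. We may assume that $\sigma$ does not lie in $\Lambda^k_i$.

Suppose that $\sigma$ has a vertex $v$ of colour $i$. Lemma~\ref{lem:match} builds $\Delta^m$ from $\sigma^{-1}(\Lambda^k_i)$ by inner horns at $v$, of dimension at least $k$. So $\Gamma_\sigma\cong\Hom(\sigma^{-1}(\Lambda^k_i),\Gamma)$. If $\sigma$ has no vertex of colour $i$, insert one to obtain $\sigma^+$. Then $\Gamma_{\sigma^+}\to\Gamma_\sigma$ is a cover by Lemma~\ref{lem:rep}, so $\Gamma_\sigma$ is the image of $\Gamma_{\sigma^+}$. Hence any two fillers are isomorphic by an isomorphism that is the identity in dimensions at most $n$. Being normalised, they are equal.
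\end{proof}

\chapter{Bibundles and Generalised Morphisms}

In this chapter, we establish the universal property of $\BUN_n$ and then determine its invertible edges. Throughout, $0\le n\le\infty$. Until the last section, $(\Cat,\covers)$ is arbitrary.

\section{Cographs}

Let $X=(X^0\to\dots\to X^k)$ be a functor $[k]\to\Gpd_n$. For $A$ over $\Delta^k$, let $A_{\le l}$ be its part with colours at most $l$. The \emph{cograph} $\Cog X$ is the diagram over $\Delta^k$ for which an element of $\Hom(A,\Cog X)$ is a sequence of elements $x_l\in\Hom(A_{\le l},X^l)$ such that $x_l$ restricts to the image of $x_{l-1}$. For $k=1$, this is the cograph of \cite[Section 4.5]{Li}. For sets, it is Lurie's relative nerve \cite[Section 3.2.5]{Lurie}.

\begin{lemma}
The cograph is a family of level $n$ with fibres $X^l$. A morphism $X'\to X$ whose components are acyclic fibrations induces an acyclic fibration of cographs.
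\end{lemma}

\begin{proof}
Let $A\subset\Delta^m$ be an admissible horn or the boundary, over $\sigma$. Then $A_{\le l}=(\Delta^m)_{\le l}$ for $l<\sigma(m)$. Hence
\[
(\Cog X)_\sigma=\Hom(A,\Cog X)\times_{\Hom(A,X^{\sigma(m)})}X^{\sigma(m)}_m.
\]
So the horn maps and matching maps in question are pullbacks of those in the colour $\sigma(m)$. Representability follows from Lemma~\ref{lem:rep}.
\end{proof}

The presheaf $(\Cog X)_\sigma$ depends only on $X\circ\sigma\colon[m]\to\Gpd_n$. Choosing one representing object for each such functor, we obtain a simplicial map $\Cog\colon N\Gpd_n\to\BUN_n$.

\begin{theorem}\label{thm:loc}
The map $\Cog$ exhibits $\BUN_n$ as the localisation of $\Gpd_n$ at the acyclic fibrations. That is, for every quasi-category $\mathscr D$, it identifies the space of maps $\BUN_n\to\mathscr D$ with the space of functors $\Gpd_n\to\mathscr D$ that invert acyclic fibrations.
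\end{theorem}

The proof occupies the next two sections.

\section{From families to sequences of morphisms}

Let $\mathscr F_k$ be the category of normalised families of level $n$ over $\Delta^k$, with the acyclic fibrations as morphisms. Let $\mathscr G_k$ be the category of functors $[k]\to\Gpd_n$, with the componentwise acyclic fibrations as morphisms.

\begin{proposition}\label{prop:rect}
The functor $\Cog\colon\mathscr G_k\to\mathscr F_k$ induces a weak homotopy equivalence of nerves.
\end{proposition}

We use constructions which Heuts and Moerdijk \cite{HM} applied to simplicial sets. In our setting the comparison maps must be shown to be covers. For $\sigma\colon[m]\to[k]$, let $L(\sigma)$ be the nerve of
\[
\{(p,l)\in[m]\times[k]\mid\sigma(p)\le l\},
\]
coloured by $l$. It contains the graph of $\sigma$, which we identify with $\Delta^m$. It also contains
\[
L_0(\sigma)=\bigcup_{l}\,(\Delta^m)_{\le l}\times\Delta^{\{l,\dots,k\}}.
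\]
Let $L(\partial\sigma)$ be the preimage of $\partial\Delta^m$ under the first projection.

\begin{lemma}\label{lem:L}
The inclusions of $L(\partial\sigma)\cup\Delta^m$ and of $L(\partial\sigma)\cup L_0(\sigma)$ in $L(\sigma)$ are admissible collapsible extensions by horns of dimension greater than $m$.
\end{lemma}

\begin{proof}
All new chains project onto $[m]$, which gives the bound on the dimension. For the first inclusion, the new chains are those which project onto $[m]$ and meet $S=\{(p,l)\mid l>\sigma(p)\}$. If $(p,l)$ is the first element in $S$, put $v=(p,\sigma(p))$. The earlier elements lie on the graph, so adding $v$ gives a chain. Lemma~\ref{lem:match} applies, and $v$ is followed by $(p,l)$.

For the second inclusion, the new chains are those which project onto $[m]$ and meet $S=\{(p,l)\mid l<\sigma(m)\}$. If $(p,l)$ is the last element in $S$, put $v=(p,\sigma(m))$. Again Lemma~\ref{lem:match} applies. Since $p<m$, the vertex $v$ is followed by an element over $m$.
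\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rect}]
For a family $\Gamma$ over $\Delta^k$, define
\[
(\Sec\Gamma)^l_m=\Hom(\Delta^m\times\Delta^{\{l,\dots,k\}},\Gamma),\qquad
(L\Gamma)_\sigma=\Hom(L(\sigma),\Gamma).
\]
By Lemma~\ref{lem:L}, restriction to the graph is an acyclic fibration $L\Gamma\to\Gamma$. So $L\Gamma$ is a family of level $n$. Its fibres are the $(\Sec\Gamma)^l$, which are therefore $n$-groupoids with acyclic fibrations to the fibres of $\Gamma$. Restriction makes $\Sec\Gamma$ a functor on $[k]$. Both $L$ and $\Sec$ preserve acyclic fibrations, since the simplices of $L(\sigma)$ outside $L(\partial\sigma)$ have dimension at least $m$.

By definition, $(\Cog\Sec\Gamma)_\sigma=\Hom(L_0(\sigma),\Gamma)$. Hence Lemma~\ref{lem:L} gives natural acyclic fibrations
\begin{equation}\label{eq:zig}
\Gamma\longleftarrow L\Gamma\longrightarrow\Cog\Sec\Gamma.
\end{equation}

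For the other composite, let $X\in\mathscr G_k$ and $Y=\Sec\Cog X$. Sending a simplex of $X^l$ to the section that is constant in the second variable defines a natural morphism $s\colon X\to Y$ of functors on $[k]$. Each component of $s$ is a section of the acyclic fibration $Y^l\to X^l$. Put $\Pi X=X\times_YY^{\Delta^1}$, using $s$ and evaluation at $0$. The projection $\Pi X\to X$ is an acyclic fibration by Lemma~\ref{lem:acyc}(iii). In each component, evaluation at $1$ factors as
\[
(\Pi X)^l\longrightarrow(X^l)^{\Delta^1}\times_{X^l}Y^l\longrightarrow Y^l.
\]
The first map is a pullback of the map in Lemma~\ref{lem:acyc}(ii) for $Y^l\to X^l$ and $\partial\Delta^1\subset\Delta^1$. The second is an acyclic fibration by Lemma~\ref{lem:acyc}(iii).

Finally, $\Pi$ preserves acyclic fibrations. Indeed, if $X'\to X$ is one and $Y'=\Sec\Cog X'$, then both maps
\[
X'\times_{Y'}Y'^{\Delta^1}\to X'\times_YY^{\Delta^1}\to X\times_YY^{\Delta^1}
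\]
are pullbacks of acyclic fibrations. So $X\leftarrow\Pi X\to\Sec\Cog X$ are natural transformations of endofunctors of $\mathscr G_k$. Together with \eqref{eq:zig}, they show that $\Sec$ is a homotopy inverse of $\Cog$.
\end{proof}

\section{Proof of the universal property}

Consider the bisimplicial sets $\mathbf F_{k,q}=N_q\mathscr F_k$ and $\mathbf G_{k,q}=N_q\mathscr G_k$. Their rows for $q=0$ are $\BUN_n$ and $N\Gpd_n$.

\begin{lemma}\label{lem:rows}
The map $\mathbf F_{\bullet,q}\to\BUN_n$ which sends a string of acyclic fibrations to its final target is a trivial fibration.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a family over $\Delta^k$. It suffices to extend any acyclic fibration $\Gamma'\to\Gamma|_{\partial\Delta^k}$ to an acyclic fibration onto $\Gamma$. We use the direct image, as in Joyal's argument for simplicial sets; see \cite{KL}. Put
\[
\Gamma''_\sigma=\Hom\bigl(\sigma^{-1}(\partial\Delta^k)\to\Delta^m,\Gamma'\to\Gamma\bigr).
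\]
If $\sigma$ is not surjective, this is $\Gamma'_\sigma$. If $\sigma$ is surjective, then $\sigma^{-1}(\partial\Delta^k)\subset\partial\Delta^m$, so the matching map of $\Gamma''\to\Gamma$ at $\sigma$ is an isomorphism. By Lemma~\ref{lem:acyc}(i), $\Gamma''$ is a family of level $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
We work in Rezk's model structure for complete Segal spaces \cite{Rezk}, where $k$ is the categorical direction. For a simplicial set $A$, let $\iota A$ be the bisimplicial set with $(\iota A)_{k,q}=A_k$. We use three known facts.
\begin{enumerate}
\item A map is a weak equivalence if it is a weak homotopy equivalence for each fixed $k$, or if it is a categorical equivalence for each fixed $q$; see \cite{Rezk} and \cite[Theorem 4.5]{JT}.
\item The functor $\iota$ is a left Quillen equivalence from the model structure for quasi-categories \cite[Theorem 4.11]{JT}.
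\item The Rezk nerve of a category with a subcategory containing all isomorphisms presents the localisation at that subcategory \cite[Theorem 3.8]{MG}.
\end{enumerate}
The bisimplicial set $\mathbf G$ is the Rezk nerve of $\Gpd_n$ with its acyclic fibrations, so $\iota N\Gpd_n\to\mathbf G$ presents the localisation functor. The map $\Cog\colon\mathbf G\to\mathbf F$ is a weak equivalence by Proposition~\ref{prop:rect}. The map $\iota\BUN_n\to\mathbf F$ is a weak equivalence because, in each row, it is a section of the trivial fibration of Lemma~\ref{lem:rows}. The two composites $\iota N\Gpd_n\to\mathbf F$ agree, and the theorem follows.
\end{proof}

\section{Morita equivalences}

\begin{theorem}\label{thm:morita}
Let Assumption~\ref{ass} hold. For a right principal bibundle $\Gamma$ between $n$-groupoids, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is invertible in $\BUN_n$;
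\item all horn maps of $\Gamma$ are epimorphisms of sheaves;
\item $\Gamma$ is two-sided principal.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). An invertible edge of a quasi-category extends to the nerve $J$ of the pair groupoid on two objects \cite{Joyal}. So $\Gamma$ extends to a family over $J$. A family of sets over $J$ is a left fibration over a Kan complex, hence a Kan fibration \cite[Lemma 2.1.3.3]{Lurie}. Now apply Remark~\ref{rem:Deligne}.

(ii)$\Rightarrow$(iii). We show by induction on $m$ that each map $\Gamma_\sigma\to H=\Hom(\Lambda^m_m,\Gamma)$ is a cover. The proof of Lemma~\ref{lem:rep} and the inductive hypothesis show that $H$ lies in $\Cat$. Put $\rho=s_0\sigma$ and use \eqref{eq:two} over $\rho$. The first identity shows that $\Gamma_\rho\to\Hom(\Theta,\Gamma)$ is a cover. The second shows that
\[
\Gamma_\rho\to\Hom(\Theta,\Gamma)\times_H\Gamma_\sigma
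\]
is an epimorphism. The epimorphism $\Gamma_\sigma\to H$ factors through $\Hom(\Theta,\Gamma)$ by means of $s_0$. So some cover $U\to H$ lifts to $\Hom(\Theta,\Gamma)$. Then $V=U\times_{\Hom(\Theta,\Gamma)}\Gamma_\rho$ lies in $\Cat$, the map $V\to H$ is a cover, and $V\to U\times_H\Gamma_\sigma\to\Gamma_\sigma$ is an epimorphism. Assumption~\ref{ass}(ii) shows that $\Gamma_\sigma\to H$ is a cover.

For $m>n$ we must also show that it is a monomorphism. By Remark~\ref{rem:Deligne} we may work with sets. As all horns can be filled, Lemma~\ref{lem:prism} joins two fillers of the same horn by a homotopy fixing the horn. Their remaining faces are then equal by Lemma~\ref{lem:rigid}. So the two fillers agree on $\Lambda^m_0$, and are equal.

(iii)$\Rightarrow$(i). By Lemma~\ref{lem:prism}, the map $(\Sec\Gamma)^0\to(\Sec\Gamma)^1$ is an acyclic fibration. Hence $\Cog\Sec\Gamma$ is invertible by Theorem~\ref{thm:loc}. An acyclic fibration of bibundles is an edge of $\mathbf F_{\bullet,1}$. The source and target maps $\mathbf F_{\bullet,1}\to\BUN_n$ have a common section, so both are equivalences by Lemma~\ref{lem:rows}. Thus the source of an acyclic fibration of bibundles is invertible if and only if its target is. Apply this to \eqref{eq:zig}.
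\end{proof}

\begin{corollary}
Under Assumption~\ref{ass}, a morphism of $n$-groupoids becomes invertible in the localisation if and only if its cograph is two-sided principal. Two $n$-groupoids are joined by a zig-zag of acyclic fibrations if and only if there is a two-sided principal bibundle between them.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:loc} and~\ref{thm:morita}, using that every morphism in the homotopy category of a quasi-category is represented by an edge. Conversely, a two-sided principal bibundle $\Gamma$ gives acyclic fibrations from $(\Sec\Gamma)^0$ to both of its fibres.
\end{proof}

\begin{remark}
For $n=2$, the morphisms with two-sided principal cograph are the weak equivalences of \cite[Section 6.4]{Li}.
\end{remark}

\chapter{Comparison with Stacks}

In this chapter, $n$ is finite and $\covers$ is subcanonical. Let $\St$ be the $\infty$-category of hypercomplete sheaves of spaces on $(\Cat,\covers)$. It is presented by simplicial presheaves and local weak equivalences \cite{Jardine}. Write $|X|$ for the stack defined by a simplicial presheaf $X$. Acyclic fibrations are local weak equivalences, so Theorem~\ref{thm:loc} extends $X\mapsto|X|$ to a map $\BUN_n\to\St$.

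\begin{theorem}\label{thm:stacks}
This map is an equivalence from $\BUN_n$ to the full subcategory of $\St$ on the stacks $|X|$ with $X\in\Gpd_n$.
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:loc}, this is a statement about the localisation of $\Gpd_n$. That statement is due to Pridham \cite{Pridham} in homotopical algebraic geometry and to Nuiten \cite{Nuiten} for derived manifolds. Their categories have finite limits, so we give a proof for our setting. The resolution in Lemma~\ref{lem:resolve} is Pridham's.
\end{remark}

\section{Geometric covers}

A morphism in $\St$ has \emph{height} $-1$ if it is an equivalence. A morphism $Z\to B$ has \emph{height} $h\ge0$ if, for each $V\to B$ with $V\in\Cat$, there is a morphism $U\to V\times_BZ$ of height $h-1$ such that $U\to V$ is a cover in $\Cat$. A morphism of height $h$ also has height $h+1$. We call a morphism of some height a \emph{geometric cover}.

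Morphisms of height $h$ are stable under pullback, and under composition by induction on $h$. Suppose that the pullback of $Z\to B$ along an effective epimorphism $B'\to B$ has height $h\ge1$. Then so does $Z\to B$. Indeed, each $V\to B$ lifts to $B'$ over a cover $V'\to V$, and $V'\times_BZ\to V\times_BZ$ has height $0$.

From now on, limits and matching maps are formed in $\St$. Let $Y$ be an $n$-groupoid, and regard $\cY=|Y|$ as a constant simplicial object.

\begin{lemma}\label{lem:atlas}
The matching maps $\nu_m\colon Y_m\to N_m$ of $Y\to\cY$ are geometric covers, and are equivalences for $m\ge n$.
\end{lemma}

\begin{proof}
The simplicial presheaves $Y^{\Delta^m}$ model the constant object $\cY$. For finite $A\subset B$, the map $Y^B\to Y^A$ is a local Kan fibration by Lemma~\ref{lem:prism}, so pullbacks along it are homotopy pullbacks \cite{Jardine}. Hence $N_m$ is modelled by the simplicial presheaf whose $p$-simplices are the maps $\Delta^m\times\Delta^p\to Y$ that do not depend on the second variable on $\partial\Delta^m\times\Delta^p$. Its presheaf of vertices is $Y_m$, so $\nu_m$ is an effective epimorphism. For $m\ge n$ this simplicial presheaf is constant by Lemma~\ref{lem:prism}, so $\nu_m$ is an equivalence.

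We continue by descending induction. Put $H=\Hom(\Lambda^{m+1}_0,Y)$. As the horn is contractible, $H\simeq\Hom(\Lambda^{m+1}_0\to\Delta^{m+1},Y\to\cY)$. Thus $N_{m+1}\to H$ is the pullback of $\nu_m$ along a map $H\to N_m$. The latter is an effective epimorphism, since $\nu_m$ factors through it by means of $s_0$. Now $\nu_{m+1}$ is a geometric cover and $Y_{m+1}\to H$ is a cover in $\Cat$. So $N_{m+1}\to H$ is a geometric cover, and therefore so is $\nu_m$.
\end{proof}

\begin{lemma}\label{lem:resolve}
Let $X$ be an $n$-groupoid and $E\to X$ a morphism of simplicial objects in $\St$. Suppose that its matching maps are geometric covers, and are equivalences in dimensions at least $n$. Then some acyclic fibration $X'\to X$ in $\Gpd_n$ factors through $E$.
\end{lemma}

\begin{proof}
Let $I\subset\{0,\dots,n-1\}$ be the set of dimensions in which the matching map does not have height $0$. We use induction on $\sum_{m\in I}2^m$. If $I$ is empty, take $X'=E$. Otherwise let $m=\min I$. Then $B=\Hom(\partial\Delta^m\to\Delta^m,E\to X)$ is a cover of $X_m$, so it lies in $\Cat$. Choose a geometric cover $U\to E_m$ such that $U\to B$ is a cover in $\Cat$.

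Evaluation in dimension $m$ has a right adjoint $\mathsf R$, with $\Hom(A,\mathsf RU)=U^{A_m}$. Put $E'=E\times_{\mathsf RE_m}\mathsf RU$. The $p$-th matching map of $E'\to E$ is a pullback of a product of copies of $U\to E_m$, one for each surjection $[m]\to[p]$. So all matching maps of $E'\to X$ are geometric covers. For $p>m$ they are pullbacks of those of $E\to X$, and for $p=m$ we get a pullback of $U\to B$. Thus $m$ leaves $I$ and only smaller numbers can enter it. The inductive hypothesis applies to $E'$.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:stacks}]
Call a presheaf of spaces on $\Gpd_n$ \emph{invariant} if it inverts acyclic fibrations. These are the presheaves on the localisation. The presheaf of maps into $Y$ in the localisation is the universal invariant presheaf under the representable presheaf $h_Y$. The presheaf $G=\Map_{\St}(|{-}|,\cY)$ is invariant. So we must show that every invariant presheaf is local with respect to $h_Y\to G$. This map factors as
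\[
h_Y\longrightarrow\colim_{[p]}h_{Y^{\Delta^p}}\longrightarrow G.
\]
Invariant presheaves are local for the first map, since $Y\to Y^{\Delta^p}$ is a section of an acyclic fibration by Lemma~\ref{lem:acyc}(iii).

The acyclic fibrations form a pretopology on $\Gpd_n$. An invariant presheaf is constant on the \v{C}ech nerve of an acyclic fibration, so it is a sheaf. Its objectwise Postnikov truncations are again invariant. Hence it is a limit of truncated sheaves, and so it is hypercomplete. By \cite[Lemma 6.5.3.11]{Lurie}, it now suffices to show that $h_{Y^{\Delta^\bullet}}\to G$ is a hypercover for this pretopology.

A section over $X$ of its $p$-th relative matching object is a morphism
\[
X\longrightarrow Z=Y^{\partial\Delta^p}\times_{\cY^{\partial\Delta^p}}\cY^{\Delta^p}
\]
of simplicial objects in $\St$. Put $E=X\times_ZY^{\Delta^p}$. The $m$-th matching map of $E\to X$ is a composite of pullbacks of maps $\nu_q$, one for each non-degenerate $q$-simplex of $\Delta^m\times\Delta^p$ outside its boundary. Here $q\ge m$. By Lemmas~\ref{lem:atlas} and~\ref{lem:resolve}, some acyclic fibration $X'\to X$ factors through $E$. Thus the given section lifts to $h_{Y^{\Delta^p}}$ over $X'$, as required.
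\end{proof}

\end{document}
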